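\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{{C_2}}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The $RO(\Pi B)$-graded $\GG$-equivariant ordinary cohomology of $B_\GG U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

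\begin{abstract}
For every $n$ we determine the ordinary $\GG$-cohomology ring of $B_\GG U(n)$, with Burnside
ring coefficients and in the full extended grading, and show that it is free over the cohomology
of a point. This was known for $n\leq 2$. The calculation applies to all products of unitary
groups. In the gradings generated by $RO(\GG)$ and the tautological bundle we give a finite
presentation and a monomial basis. In the full grading no finite presentation exists in general:
the ring is not finitely generated over the cohomology of a point when $n\geq 8$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Costenoble and Waner \cite{CW} extended Bredon cohomology to a theory graded on $RO(\Pi B)$, the
representations of the fundamental groupoid of a base space $B$. Every equivariant vector bundle
has an Euler class in this theory, which makes it a natural home for characteristic classes. To
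find these classes one has to compute the cohomology of the classifying spaces.

For the group $\GG$ and complex line bundles this was done by Costenoble
\cite[Theorem~11.3]{Co}, extending the $RO(\GG)$-graded calculation of Lewis \cite{Le}. Let $\HH$
be the cohomology of a point with Burnside ring coefficients. Costenoble proved that the
cohomology of $B_\GG U(1)$ is free over $\HH$ and has a presentation with four generators and two
relations. He treated groups of odd prime order in \cite{Co2}, and Beaudry, Lewis, May, Pauli and
Tatum \cite{BLMPT} have treated real line bundles. Costenoble and Hudson found finite
presentations for $B_\GG U(2)$ and $B_\GG T^2$ \cite{CH1,CH2}, and in the introduction to
\cite{CH1} they raise the problem of computing the cohomology of $B_\GG U(n)$ for all $n$. For
general $n$, the related results known to us are $RO(\GG)$-graded. They include the freeness
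theorem of Ferland and Lewis \cite{FL}, Dugger's calculation for real Grassmannians \cite{Du},
and the rational calculation of Georgakopoulos \cite{Ge}.

This paper computes the ring for all $n$. The main result, Theorem~\ref{thm:main}, covers every
product of unitary groups and every grading in $RO(\Pi B)$. It says that the cohomology is free
over $\HH$ on elements of even grading, and it identifies the even part with an explicit ring of
polynomials. An even class is a symmetric polynomial modulo $2$, of bounded degree and vanishing
to prescribed orders at the vertices of the cube $\{0,1\}^n$, together with integral lifts of its
top form and of its initial forms at the vertices.

Two further theorems concern generators and relations. Let $\omega$ be the tautological bundle
over $B_\GG U(n)$. Theorem~\ref{thm:presentation} gives finitely many generators, quadratic
relations and a monomial basis for the part graded on $\Z\omega+RO(\GG)$. When $n=1$ this part is
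the whole ring, and we recover Costenoble's theorem. The cases $n=1,2$ suggest that the whole
ring should always have a finite presentation. Theorem~\ref{thm:infinite} shows that it does not:
the cohomology of $B_\GG U(n)$ is not a finitely generated $\HH$-algebra for $n\geq 8$, and
neither is that of $B_\GG T^n$ for $n\geq 6$. We do not decide finite generation for $U(n)$ with
$3\leq n\leq 7$. Outside $\Z\omega+RO(\GG)$, our bases are obtained by linear algebra over $\F$
and not by a closed formula.

Part~\ref{part:background} collects the facts we need from \cite{Co}.
Part~\ref{part:calculation} contains the calculation and compares it with the known cases. Two of
its tools are borrowed: a pullback square from \cite[Corollary~9.2]{Co} and \cite[\S2]{CH1}, and
a criterion for recognizing bases from \cite{CHT} and \cite[Proposition~6.1]{CH1}. We include
short proofs of the versions we use. Part~\ref{part:infinite} proves the failure of finite
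generation. Its guiding idea, that a nontorsion divisor class on the generic fiber of a fibration
obstructs finite generation even over a finite field, is Totaro's \cite{To}. The work lies in
finding a fibration that is detected by symmetric conditions at the vertices of the cube.

\part{Equivariant ordinary cohomology}\label{part:background}

\section{The cohomology of a point}\label{sec:point}

We use the notation of \cite{Co}. Equivariant cohomology is reduced, has Burnside ring
coefficients, and is evaluated at $\GG/\GG$. Nonequivariant cohomology has integer coefficients.
Write $\HH=H_\GG^{RO(\GG)}(S^0)$, and let $\sigma$ be the real sign representation. For integers
$d$ and $m$, let $(d,m)$ denote the grading $2m+2(d-m)\sigma$, which has dimension $2d$ and fixed
dimension $2m$. The groups in these gradings form a subring $\HH^{\mathrm{ev}}$. By the
calculation of Stong and Lewis \cite[Theorem~4.3]{Co}, $\HH$ is commutative and
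\[
 \HH^{d,m}=\begin{cases}
  A(\GG)=\Z\{1,\kappa\} & d=m=0,\\
  \Z\{\xi^{-m}\} & d=0,\ m<0,\\
  \Z\{\tau(\iota^{-2m})\} & d=0,\ m>0,\\
  \Z\{e^{2d}\} & m=0,\ d>0,\\
  \Z\{e^{2d}\kappa\} & m=0,\ d<0,\\
  \Z/2\,\{e^{2d}\xi^{-m}\} & m<0<d,\\
  0&\text{otherwise.}
 \end{cases}
\]

We use two multiplicative maps out of equivariant cohomology. The first is pullback along
$X\times E\GG\to X$. On $\HH^{\mathrm{ev}}$ it takes values in
$H^*(B\GG)=\Z[\theta]/(2\theta)$, where $\theta=c_1(\C^\sigma)$. It sends $\xi$, $e^2$,
$\tau(\iota^{-2m})$ and $e^{2d}\kappa$ to $1$, $\theta$, $2$ and $0$ \cite[\S4]{Co}. The second is
the fixed-point map $H_\GG^\alpha(X)\to H^{\alpha^\GG}(X^\GG)$, which sends the same elements to
$0$, $1$, $0$ and $2$. Given an element of $\HH^{d,m}$, let $F\in\F$ and $f\in\Z$ be the values of
its first image at $\theta=1$ and $\theta=0$, and let $f_0\in\Z$ be its second image. The list
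above then reads as follows.

\begin{lemma}\label{lem:point}
$\HH^{d,m}$ is the group of triples $(F,f,f_0)\in\F\times\Z\times\Z$ such that
\begin{enumerate}
\item $F=0$ unless $m\leq 0\leq d$;
\item $f\equiv F\pmod 2$ if $d=0$, and $f=0$ otherwise;
\item $f_0\equiv F\pmod 2$ if $m=0$, and $f_0=0$ otherwise.\qed
\end{enumerate}
\end{lemma}

Let $\mathbb T=H_\GG^{RO(\GG)}(\tE\GG)$. By \cite[Proposition~4.6 and Theorem~4.7]{Co},
$\mathbb T$ is a module over
\[
 \HH[e^{-1}]=\Z[e^{\pm1},\xi]/(2\xi),
\]
each of its elements is killed by a power of $\xi$, and it vanishes in gradings of negative fixed
dimension. The map $\HH\to\HH[e^{-1}]/(\xi)=\Z[e^{\pm1}]$ becomes the fixed-point map on setting
$e=1$.

Finally, let $X$ be a CW complex of finite type with trivial action and free integral cohomology,
and let $Y$ be $S^0$, $(E\GG)_+$ or $\tE\GG$. By \cite[Proposition~7.2]{Co}, the external product
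is an isomorphism
\begin{equation}\label{eq:kunneth}
 \bigoplus_j H^j(X)\otimes H_\GG^{\beta-j}(Y)\cong H_\GG^\beta(X_+\wedge Y).
\end{equation}
For these $Y$ the sum is finite in each grading.

\part{The cohomology of $B_\GG U(n)$}\label{part:calculation}

\section{The topology of the classifying space}\label{sec:topology}

Fix $\Gamma=U(n_1)\times\dots\times U(n_r)$, with rank $n=\sum n_i$ and Weyl group
$W=\prod\Sigma_{n_i}$. Our model for $B=B_\GG\Gamma$ is the product of the Grassmannians of
$n_i$-planes in $\C^\infty\oplus(\C^\sigma)^\infty$. Write $\Z[x]=\Z[x_1,\dots,x_n]$ and give each
$x_i$ degree $1$, so that the degree of a polynomial is half its cohomological degree. In terms
of Chern roots,
\[
 H^*(B)=\Lambda:=\Z[x]^W.
\]

Let $Q=\{0,1\}^n$, viewed inside $\Z^n$ or as $\F^n$, and let $|v|$ be the number of ones in
$v\in Q$. A fixed plane is the sum of its trivial part and its sign part. So the components of
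$B^\GG$ correspond to the $W$-orbits in $Q$: over the component $B^v$, the sign part of the $i$th
tautological bundle has rank equal to the number of ones in the $i$th block of $v$. Each $B^v$ is
a product of infinite Grassmannians, and $H^*(B^v)=\Lambda_v:=\Z[x]^{W_v}$. Here $W_v$ is the
stabilizer of $v$, and $x_j$ is a Chern root of a trivial part if $v_j=0$ and of a sign part if
$v_j=1$. Thus
\[
 H^*(B^\GG)=\Phi:=\Bigl(\bigoplus_{v\in Q}\Z[x]\Bigr)^W.
\]

Since $B$ and all the $B^v$ are simply connected, $RO(\Pi B)$ is the group of $W$-invariant
families $(\alpha_v)_{v\in Q}$ in $RO(\GG)$ whose dimensions agree and whose fixed dimensions
agree modulo $2$; see \cite[Proposition~6.1]{Co} and \cite[\S2]{CH1}. A grading is \emph{even} if
all these dimensions are even. We write an even grading as $(d,m)$, where $d\in\Z$, the function
$m\colon Q\to\Z$ is $W$-invariant, and $\alpha_v=(d,m(v))$. Every coset of $RO(\GG)$ contains an
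even grading, and its even elements are the $(d,m+j)$ with $m$ fixed and $d,j\in\Z$.

An even grading is represented by a complex virtual representation of $\Pi B$. As the unitary
groups are connected, this representative is unique up to a unique complex isomorphism. We use
these isomorphisms to form products, and classes of even grading are then central.

\begin{lemma}\label{lem:borel}
The group $H_\GG^{d,m}((B\times E\GG)_+)$ is the part of degree $d$ of
$\Lambda[\theta]/(2\theta)$, where $\deg\theta=1$. The same holds for $B^v$ and $\Lambda_v$. These
identifications are multiplicative, and restriction from $B$ to $B^v$ is the substitution
$x\mapsto x+\theta v$.
\end{lemma}

\begin{proof}
Over a free space, the representation $(d,m)$ has a unique complex isomorphism to the constant
representation $\C^d$. This identifies the group with $H^{2d}(B\times_\GG E\GG)$, compatibly with
products. The Chern classes of the Borel constructions of the tautological bundles restrict to
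polynomial generators of $H^*(B)$, so the Leray--Hirsch theorem gives
$\Lambda[\theta]/(2\theta)$. For $B^v\times B\GG$ we use the K\"unneth theorem. Over this space
the sign parts are tensored with the line bundle associated to $\C^\sigma$, which adds $\theta$
to their Chern roots.
\end{proof}

Setting $\theta=1$ and $\theta=0$, we regard an element of degree $d$ in
$\Lambda[\theta]/(2\theta)$ as a pair $(F,f)$. Here $F\in\Lambda/2=\F[x]^W$ has degree at most
$d$, and $f\in\Lambda$ is a homogeneous lift of the part of $F$ of degree $d$.

\section{The proposed ring}\label{sec:ring}

For a polynomial $F$, let $F_{(j)}$ be its homogeneous part of degree $j$, and let $\ord_vF$ be
the least $j$ with $F(x+v)_{(j)}\neq0$. A homogeneous polynomial of negative degree is zero.

\begin{definition}\label{def:P}
For an even grading $(d,m)$, let
\[
 R^{d,m}=\{F\in\F[x]^W\mid \deg F\leq d,\ \ord_vF\geq m(v)\text{ for all }v\in Q\}.
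\]
Let $P^{d,m}$ be the group of triples $(F,f,(f_v))\in R^{d,m}\times\Lambda\times\Phi$ in which $f$
is homogeneous of degree $d$, each $f_v$ is homogeneous of degree $m(v)$, and
\[
 f\equiv F_{(d)},\qquad f_v\equiv F(x+v)_{(m(v))}\pmod 2.
\]
Then $R=\bigoplus R^{d,m}$ is a graded ring, and so is $P=\bigoplus P^{d,m}$ under componentwise
multiplication. The constant triples of Lemma~\ref{lem:point} make $P$ an
$\HH^{\mathrm{ev}}$-algebra.
\end{definition}

\begin{definition}
A family of homogeneous elements of $P$ with gradings in one coset of $RO(\GG)$ is
\emph{adapted} if its second components form a $\Z$-basis of $\Lambda$ and its third components
form a $\Z$-basis of $\Phi$.
\end{definition}

\begin{proposition}\label{prop:adapted}
Every coset of $RO(\GG)$ has an adapted family in which the number of elements of grading $(d,m)$
is the dimension of $R^{d,m}/(R^{d-1,m}+R^{d,m+1})$.
\end{proposition}

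\begin{proof}
Fix $m$. Let $A_d\subset\Lambda/2$ be the subspace of polynomials of degree at most $d$, and let
$A^j$ be the subspace defined by $\ord_v\geq m(v)+j$ for all $v$. Then $A_d\cap A^j=R^{d,m+j}$.
Let $\Lambda^d$ be the part of $\Lambda$ of degree $d$, and let $\Phi^j\subset\Phi$ consist of the
families with $f_v$ homogeneous of degree $m(v)+j$. These are free abelian groups of finite rank,
and $A_d/A_{d-1}=\Lambda^d/2$.

Taking initial forms gives an injection $A^j/A^{j+1}\to\Phi^j/2$. To see that it is onto, let
$g\in\Lambda_v/2$ be homogeneous of degree $m(v)+j$, and choose $s\geq0$ with $2^s>j+\max m$. The
polynomial
\[
 \sum_{w\in W/W_v}w\Bigl(g(x+v)\prod_i(x_i+v_i+1)^{2^s}\Bigr)
\]
lies in $A^j$. Its image is $wg$ at $wv$ and is zero off the orbit of $v$.

For each $(d,j)$, choose polynomials in $A_d\cap A^j$ that give a basis of
\[
 (A_d\cap A^j)\big/(A_{d-1}\cap A^j+A_d\cap A^{j+1}).
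\]
This quotient is the $j$th graded piece of the finite filtration induced on $A_d/A_{d-1}$. It is
also the $d$th graded piece of the finite filtration induced on $A^j/A^{j+1}$. So the chosen
polynomials with a given $d$ yield a basis of $\Lambda^d/2$, and those with a given $j$ yield a
basis of $\Phi^j/2$. The map $GL_k(\Z)\to GL_k(\F)$ is onto, so these bases lift to bases of
$\Lambda^d$ and $\Phi^j$. Attach to each chosen polynomial its two lifts.
\end{proof}

\section{The cohomology of $B_\GG\Gamma$}\label{sec:main}

A class of even grading determines a pair $(F,f)$ by Lemma~\ref{lem:borel}, and an element
$(f_v)\in\Phi$ by the fixed-point map.

\begin{proposition}\label{prop:even}
These data define an isomorphism of $\HH^{\mathrm{ev}}$-algebras from the even part of
$H_\GG^{RO(\Pi B)}(B_+)$ to $P$.
\end{proposition}

\begin{proof}
The space $B$ is the homotopy pushout of $B^\GG\leftarrow B^\GG\times E\GG\to B\times E\GG$, as
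one sees on underlying spaces and on fixed sets. Since $H^{2d-1}(B^\GG\times B\GG)=0$, the
Mayer--Vietoris sequence shows that $H_\GG^{d,m}(B_+)$ is the pullback of
\[
 H_\GG^{d,m}(B^\GG_+)\longrightarrow H_\GG^{d,m}((B^\GG\times E\GG)_+)
 \longleftarrow H_\GG^{d,m}((B\times E\GG)_+).
\]
By \eqref{eq:kunneth},
\[
 H_\GG^{d,m}(B^v_+)=\bigoplus_jH^{2j}(B^v)\otimes\HH^{d-j,\,m(v)-j}.
\]
Lemma~\ref{lem:point} identifies this with the group of triples $(F_v,f'_v,f_v)$ in which
$F_v\in\Lambda_v/2$ has terms only in degrees $j$ with $m(v)\leq j\leq d$, and $f'_v$ and $f_v$
are homogeneous lifts to $\Lambda_v$ of its parts of degrees $d$ and $m(v)$. The left arrow
forgets $f_v$. By Lemma~\ref{lem:borel}, the right arrow sends $(F,f)$ to $(F(x+v),f)$ on $B^v$.
The pullback is therefore $P^{d,m}$. All three components are given by ring maps.
\end{proof}

From now on we identify even classes with elements of $P$.

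\begin{proposition}\label{prop:criterion}
An adapted family $\{y_i\}$ in the coset $\alpha+RO(\GG)$ is an $\HH$-basis of
$H_\GG^{\alpha+RO(\GG)}(B_+)$.
\end{proposition}

\begin{proof}
Let $y_i$ have grading $\alpha+\beta_i$. For a based $\GG$-CW complex $X$, multiplication by the
$y_i$ gives a natural map
\[
 \mu_X\colon\bigoplus_iH_\GG^{\beta-\beta_i}(X)\to H_\GG^{\alpha+\beta}(B_+\wedge X),
 \qquad\beta\in RO(\GG).
\]
We must show that $\mu_{S^0}$ is an isomorphism. By the five lemma it is enough to treat
$(E\GG)_+$ and $\tE\GG$.

For $X=(\GG)_+$ the map is an isomorphism, because the $y_i$ restrict to a basis of $\Lambda$.
The cohomology of a free complex vanishes in gradings of negative dimension, and only finitely
many $\beta_i$ have dimension below any given bound. On free complexes the source of $\mu$ is
therefore a cohomology theory satisfying the wedge axiom. Hence $\mu$ is an isomorphism for
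$(E\GG)_+$.

For $\tE\GG$ we may replace $B$ by $B^\GG$ in the target. Let $\mathcal M$ be the free
$\HH$-module on the $y_i$, and let $\mathcal N=H_\GG^{\alpha+RO(\GG)}(B^\GG_+)$. By
\eqref{eq:kunneth}, $\mathcal N$ is free, and $\mu_{\tE\GG}$ is the restriction map
$\mathcal M\to\mathcal N$ tensored over $\HH$ with $\mathbb T$. The fixed-point images of the
$y_i$ form a basis of $\Phi$, so $\mathcal M\to\mathcal N$ becomes an isomorphism after tensoring
with $\HH[e^{-1}]/(\xi)$, or with any module over that ring. Now $\mathbb T$ is the union of the
submodules $\ker\xi^k$, whose successive quotients are such modules. Since $\mathcal M$ and
$\mathcal N$ are flat, induction on $k$ and passage to the colimit complete the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite product of unitary groups and let $B=B_\GG\Gamma$. There is an
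isomorphism of $RO(\Pi B)$-graded $\HH$-algebras
\[
 H_\GG^{RO(\Pi B)}(B_+)\cong\HH\otimes_{\HH^{\mathrm{ev}}}P,
\]
with $P$ as in Definition~\ref{def:P}. This is a free $\HH$-module on elements of even grading,
with
\[
 \dim R^{d,m}-\dim R^{d-1,m}-\dim R^{d,m+1}+\dim R^{d-1,m+1}
\]
basis elements in grading $(d,m)$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:adapted} and~\ref{prop:criterion} give a basis. The count follows because
$R^{d-1,m}\cap R^{d,m+1}=R^{d-1,m+1}$. The basis elements have even gradings, so they also form an
$\HH^{\mathrm{ev}}$-basis of the even part, which is $P$. The multiplication map from
$\HH\otimes_{\HH^{\mathrm{ev}}}P$ therefore carries a basis to a basis.
\end{proof}

The case $X=(\GG)_+$ above shows that the same elements are a basis at level $\GG/e$, so freeness
also holds for the Mackey functor valued cohomology of \cite{Co}.

\section{Generators and relations in the tautological gradings}\label{sec:presentation}

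In this section $\Gamma=U(n)$. The tautological bundle has grading $\omega=(n,n-|v|)$, so the even
gradings in $b\omega+RO(\GG)$ are the $(d,j-b|v|)$ with $d,j\in\Z$.

An \emph{integral} polynomial $F\in\Lambda$ with $\deg F\leq d$ and $\ord_vF\geq m(v)$ for all $v$
defines a class
\[
 [F]_{d,m}=\bigl(F\bmod 2,\ F_{(d)},\ (F(x+v)_{(m(v))})\bigr)\in P^{d,m}.
\]
This construction respects sums and products. We have $e^2=[1]_{1,0}$ and $\xi=[1]_{0,-1}$.

\begin{definition}
For $0\leq q\leq p\leq n$, define symmetric polynomials by
\begin{gather*}
 \sum_pc_pX^p=\prod_i(1+Xx_i),\qquad\sum_p\bar c_pX^p=\prod_i(1+X(x_i-1)),\\
 \sum_{p,q}a_{p,q}X^{p-q}Y^q=\prod_i\bigl(1+Xx_i+Yx_i(x_i-1)\bigr).
\end{gather*}
We use the same names for the classes they define in the gradings
\begin{align*}
 c_p&\colon\ (p,\ p-|v|)=\omega-2(n-p),\\
 \bar c_p&\colon\ (p,\ p-n+|v|)=2p+2n\sigma-\omega,\\
 a_{p,q}&\colon\ (p+q,\ q)=2q+2p\sigma.
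\end{align*}
The class $a_{0,0}=1$ is not counted as a generator. A monomial in these generators is
\emph{basic} if it is not a multiple of any of
\begin{equation}\label{eq:nonbasic}
 c_p\bar c_q;\qquad c_ka_{p,q},\ \bar c_ka_{p,q}\quad(k<p);\qquad
 a_{p,q}a_{p',q'}\quad(q<p',\ q'<p).
\end{equation}
\end{definition}

Order monomials in the $x_i$ by degree and then lexicographically. The polynomial underlying a
monomial in the generators has leading term $x^\lambda$, where $\lambda$ is the partition whose
column lengths are the subscripts that occur. Call $\lambda$ the \emph{shape} of the monomial.

Let $\lambda$ be a partition with at most $n$ parts and column lengths
$l_1\geq l_2\geq\cdots\geq0$. For each $b\in\Z$ there is exactly one basic monomial of shape
$\lambda$ with grading in $b\omega+RO(\GG)$. For $b\geq0$ it is
\[
 Z^b_\lambda=c_{l_1}\cdots c_{l_{|b|}}\;a_{l_{|b|+1},l_{|b|+2}}\;a_{l_{|b|+3},l_{|b|+4}}\cdots,
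\]
and for $b<0$ it is the same with $\bar c$ in place of $c$. Its grading is
$(|\lambda|,j_\lambda-b|v|)$, where
\[
 j_\lambda=n\min(b,0)+\sum_{k\in I}l_k,\qquad I=\{1,2,\dots,|b|\}\cup\{|b|+2,|b|+4,\dots\}.
\]
For fixed $b$, the leading terms show that the polynomials $Z^b_\lambda$ form a $\Z$-basis of
$\Lambda$.

\begin{theorem}\label{thm:presentation}
The $\HH$-algebra $H_\GG^{\Z\omega+RO(\GG)}(B_\GG U(n)_+)$ is generated by the $c_p$, $\bar c_p$
and $a_{p,q}$, and is free over $\HH$ on the basic monomials. As a commutative algebra it has one
defining relation for each product $Z$ in \eqref{eq:nonbasic}. If $Z$ has grading $(d,j-b|v|)$
and its underlying polynomial is $\sum k_\mu Z^b_\mu$ with $k_\mu\in\Z$, the relation is
\begin{equation}\label{eq:straighten}
 Z=\sum_\mu k_\mu\,e^{2(d-|\mu|)}\,\xi^{j_\mu-j}\,Z^b_\mu,
\end{equation}
and the exponents in its nonzero terms are nonnegative.
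\end{theorem}

\begin{proof}
Fix $b$. We first construct an adapted family of orbit sums. In one variable $x$, let $u_s$ be
the product of the first $s$ terms of the sequence that begins with $|b|$ copies of $x$ (if
$b\geq0$) or of $x-1$ (if $b<0$) and continues $x,\,x-1,\,x,\,x-1,\dots$. Put
\[
 j(s)=\min(\ord_0u_s,\ \ord_1u_s+b)=\min(b,0)+\#\{k\in I\mid k\leq s\}
\]
and
\[
 \hat u_s=\bigl(u_s(x)_{(j(s))},\ u_s(x+1)_{(j(s)-b)}\bigr).
\]
If exactly one of $j$ and $j-b$ is nonnegative, there is one $s$ with $j(s)=j$, and $\hat u_s$ is
$(x^j,0)$ or $(0,x^{j-b})$ accordingly. If both are nonnegative there are two, giving
$(\pm x^j,x^{j-b})$ and $(0,x^{j-b})$. No other $j$ occurs. So the $\hat u_s$ form a basis of the
sum of two copies of the integral polynomial ring in $x$.

Let $M_\lambda$ be the sum of the $\Sigma_n$-orbit of $\prod_{i=1}^nu_{\lambda_i}(x_i)$. As
$\sum_ij(\lambda_i)=j_\lambda$, it defines a class in the grading of $Z^b_\lambda$. The second
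components of these classes are the monomial symmetric polynomials. The third components are the
orbit sums of the tensors $\hat u_{\lambda_1}\otimes\dots\otimes\hat u_{\lambda_n}$. The $n$-fold
tensors of the $\hat u_s$ form a basis of $\bigoplus_{v\in Q}\Z[x_1,\dots,x_n]$ that is permuted
by $\Sigma_n$, so their orbit sums form a basis of $\Phi$. Thus the $M_\lambda$ are adapted, and
they form an $\HH$-basis by Proposition~\ref{prop:criterion}.

Suppose that $F\in\Lambda$ has $\deg F\leq d$ and $\ord_vF\geq j-b|v|$ for all $v$, and expand it
in the polynomials $M_\mu$. Only terms with $|\mu|\leq d$ and $j_\mu\geq j$ occur. Otherwise the
terms with greatest $|\mu|$, or those with least $j_\mu$, would give a linear relation among the
second or third components. In particular,
\[
 Z^b_\lambda=M_\lambda+\sum_{\mu<\lambda,\ j_\mu\geq j_\lambda}k_{\lambda\mu}M_\mu
\]
as polynomials. The same equation holds for classes after inserting nonnegative powers of $e^2$
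and $\xi$. So the $Z^b_\lambda$ form an $\HH$-basis. The inverse change of basis has the same
form, so the expansion of $F$ in the $Z^b_\mu$ also involves only $|\mu|\leq d$ and $j_\mu\geq j$.
This proves \eqref{eq:straighten}.

It remains to show that these relations reduce every monomial to a combination of basic ones.
Assign to a monomial the following four quantities, compared lexicographically: its shape; the
number of factors $c_p$ and $\bar c_p$; the sum of $p+q$ over the factors $a_{p,q}$; and the sum of
$(p-q)^2$ over those factors. All four are additive under products, and the order is a
well-ordering. It suffices to check that every monomial on the right of \eqref{eq:straighten} is
smaller than $Z$. All but one have smaller shape. For the one with the same shape there are three
cases.
\begin{itemize}
\item For $c_p\bar c_q$ it is $a_{\max(p,q),\min(p,q)}$, and the second quantity drops.
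\item For $c_ka_{p,q}$ it is $c_pa_{\max(k,q),\min(k,q)}$. The second quantity is unchanged and
the third drops by $p-k$. The same holds for $\bar c_ka_{p,q}$.
\item For $a_{p,q}a_{p',q'}$ with $p\geq p'$ it is $a_{p,p'}a_{\max(q,q'),\min(q,q')}$. The second
and third quantities are unchanged and the fourth drops by $2(p-q')(p'-q)$.\qedhere
\end{itemize}
\end{proof}

For example, $a_{1,0}^2=\xi a_{1,1}+2a_{2,0}+e^2a_{1,0}$ when $n\geq2$. The relations for the
products $c_p\bar c_q$ are the coefficients of
\begin{equation}\label{eq:ccbar}
 \Bigl(\sum_pc_pX^p\Bigr)\Bigl(\sum_q\bar c_qY^q\Bigr)
 =\sum_{p\geq q}a_{p,q}\,(\xi-e^2Y)^{n-p}(X+Y)^{p-q}(XY)^q,
\end{equation}
as follows from $(1+Xx)(1+Y(x-1))=(1-Y)+(X+Y)x+XYx(x-1)$.

\section{Comparison to earlier calculations}

For $n=1$ we have $RO(\Pi B)=\Z\omega+RO(\GG)$. By the restriction formulas in \cite[\S10]{Co},
Costenoble's generators are the triples
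\begin{align*}
 \zeta_0&=(1,1,(0,1)), & c_\omega&=(x,x,(x,1)),\\
 \zeta_1&=(1,1,(1,0)), & c_{\chi\omega}&=(x+1,x,(1,x)).
\end{align*}
Thus $c_0=\zeta_1$, $c_1=c_\omega$ and $\bar c_0=\zeta_0$, while $\bar c_1$ is $c_{\chi\omega}$
times the unit $(1,1,(-1,1))$. This unit acts on $\zeta_1$ as $1-\kappa$. Two coefficients of
\eqref{eq:ccbar} eliminate $a_{1,0}$ and $a_{1,1}$, and the other two become
\[
 \zeta_0\zeta_1=\xi,\qquad\zeta_1c_{\chi\omega}=(1-\kappa)\zeta_0c_\omega+e^2.
\]
These are the relations of \cite[Theorem~11.3]{Co}.

Theorem~\ref{thm:main} also gives a splitting principle. In each even grading, the cohomology of
$B_\GG\Gamma$ is the $W$-invariant part of the cohomology of $B_\GG T^n$, because this is visibly
true of $P$. For $U(2)$ this was proved in \cite{CH2}. Descriptions by symmetric tensors, like the
one used in \S\ref{sec:presentation}, were given for real Grassmannians in \cite{Du} and for
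complex oriented theories in \cite{CGK}. Classes satisfying a Whitney sum formula, as our $c_p$
do, were proposed by Waner in unpublished work discussed in \cite{CH2}.

\part{The failure of finite generation}\label{part:infinite}

\section{Reduction to a cone of divisors}\label{sec:cone}

Let $V=\F^6$, and let $Y$ be the blow-up of $\PP(V)=\PP^5_{\F}$ at its $63$ rational points. Write
$H$ for the hyperplane class, $E_v$ for the exceptional divisor at $v\neq0$, and $H_\ell$ for the
proper transform of the hyperplane defined by a linear form $\ell\neq0$. We identify
$\Cl(Y)_\Q$ with $\Q^V$, letting a function $m$ correspond to $m(0)H-\sum_{v\neq0}m(v)E_v$. A
class is \emph{effective} if a positive multiple of it contains an effective divisor. Define
Fourier coefficients by $m=\sum_\ell\hat m(\ell)(-1)^\ell$. Then
\begin{equation}\label{eq:fourier}
 H=\frac1{64}\sum_\ell(-1)^\ell,\qquad H_\ell=\frac{1+(-1)^\ell}2,\qquad
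 E_v=-\frac1{64}\sum_\ell(-1)^{\ell(v)}(-1)^\ell.
\end{equation}

Let $\Gamma$ again be any product of unitary groups, and fix a linear surjection
$\pi\colon\F^n\to V$. Let $\mathcal S\subset\Q^V$ be the subspace of those $m$ such that
$\hat m(\ell)=\hat m(\ell')$ whenever $\ell\pi$ and $\ell'\pi$ lie in the same $W$-orbit.

\begin{proposition}\label{prop:cone}
If $H_\GG^{RO(\Pi B)}(B_+)$ is a finitely generated $\HH$-algebra, then the effective classes in
$\mathcal S$ form a finitely generated convex cone.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} the generators can be taken in even gradings, and they then generate
$P$ over $\HH^{\mathrm{ev}}$. The projection $P\to R$ is onto, and the image of
$\HH^{\mathrm{ev}}$ is generated by the images of $e^2$ and $\xi$. So $R$ is generated as an
$\F$-algebra by finitely many nonzero elements $F_i\in R^{d_i,m_i}$.

Let $\mathcal C\subset\Q\times\mathcal S$ be the convex cone of pairs $(d,m)$ for which there are
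$k\geq1$ and a nonzero polynomial $F\in\F[V]$ with $\deg F\leq kd$ and $\ord_vF\geq km(v)$ for
all $v\in V$. On $\mathcal C$ we have $m(0)\leq d$, and equality forces $F$ to be homogeneous. So
the effective classes in $\mathcal S$ form the face $m(0)=d$, and it suffices to show that
$\mathcal C$ is finitely generated.

Use $\pi$ to write $\F[x]=\F[V][u_1,\dots,u_s]$, where the $u_i$ are linear forms. For a
$W$-invariant function $m$ on $\F^n$, let $\bar m$ be its average over the fibers of $\pi$. The
Fourier coefficient of $\bar m$ at $\ell$ is that of $m$ at $\ell\pi$, so $\bar m\in\mathcal S$.
Constant functions also lie in $\mathcal S$. Put
\[
 \Theta(d,m,\nu)=(d-\nu,\ \bar m-\nu/2).
\]
We claim that $\mathcal C$ is generated by $(1,\frac12)$ and the $\Theta(d_i,m_i,\deg_uF_i)$,
where $\deg_u$ is the total degree in $u_1,\dots,u_s$.

The polynomial $\ell^2+\ell$ shows that $(1,\frac12)\in\mathcal C$. Let $0\neq F\in R^{d,m}$ and
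$\nu=\deg_uF$. The product of the $2^s$ translates of $F$ by $\ker\pi$ is a polynomial over
$\F[V]$ in the variables $u_i^2+u_i$, and it has degree $2^s\nu/2$ in them. These variables can
replace the $u_i$ as local coordinates at the point $(v,0)$, where the product has order at least
$2^s\bar m(v)$. So a nonzero coefficient of a monomial of top degree in these variables has order
at least $2^s(\bar m(v)-\nu/2)$ at each $v\in V$. Its degree is at most $2^s(d-\nu)$. Hence
$\Theta(d,m,\nu)\in\mathcal C$.

Conversely, let $(d',m')\in\mathcal C$. By the definition of $\mathcal S$, there is a
$W$-invariant function on $\F^n$ of the form
\[
 \tilde m=m'\pi+\sum_\lambda\beta_\lambda(-1)^\lambda,
\]
where $\lambda$ runs over the linear forms that do not factor through $\pi$. After scaling, we may
assume that $d'$, $m'$ and the $\beta_\lambda$ are integral and that a polynomial $F'$ realizes
$(d',m')$ with $k=1$. Put
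\[
 F=F'\prod_{\beta_\lambda>0}\lambda^{2\beta_\lambda}
     \prod_{\beta_\lambda<0}(\lambda+1)^{-2\beta_\lambda},\qquad
 \nu=2\sum_\lambda|\beta_\lambda|,
\]
and let $d=d'+\nu$ and $m=\tilde m+\nu/2$. Then $\deg F\leq d$, $\ord_vF\geq m(v)$ for all
$v\in\F^n$, $\deg_uF=\nu$, and $\Theta(d,m,\nu)=(d',m')$.

The $k$th elementary symmetric function of the polynomials $wF$, $w\in W$, lies in $R^{kd,km}$.
Since $F$ is a root of $\prod_w(T-wF)$, one of these functions with $k\geq1$ has
$\deg_u\geq k\nu$. Therefore some monomial in the $F_i$ of grading $(kd,km)$ has $u$-degree
$\nu'\geq k\nu$. Now $\Theta(kd,km,\nu')$ is a sum of the proposed generators, and
\[
 k(d',m')=\Theta(kd,km,\nu')+(\nu'-k\nu)(1,\tfrac12).\qedhere
\]
\end{proof}

\section{A fibration of $Y$ by curves}\label{sec:fibration}

We describe the fibration by a subfield $K$ of the function field $L$ of $Y$. Three standard
facts about valuations will be used \cite{EP}. A valuation has exactly one extension to a simple
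transcendental extension for which the generator is a unit whose residue is transcendental over
the original residue field; this is the Gauss extension. The extensions of a valuation to a
normal algebraic extension are conjugate. In a tower of normal extensions, inertia groups map
onto inertia groups.

Take coordinates $h_1,h_2,h_3,h_4,y,z$ on $V$, and put
\[
 t=h_1+h_2+h_3+h_4,\qquad h_{ij}=h_i+h_j,\qquad q_i=h_i(h_i+y).
\]
Note that $q_i+q_j=h_{ij}(h_{ij}+y)$. Let $o=(1,1,1,1,0,0)\in V$, and let $D$ be the span of $y$,
$z$, $h_{12}$ and $h_{13}$. The linear forms vanishing at $o$ are spanned by $D$ and $t$. They are
coordinates on the $\PP^4$ obtained by projecting from $o$, whose function field we call $L_0$.
For $\ell\in D$ put $w_\ell=\ell(\ell+t)$, which is additive in $\ell$. Define
\[
 K_0=\F(w_\ell/w_y\mid\ell\in D),\qquad
 \phi=\frac{(q_1+q_2)\,q_3}{(q_1+q_3)\,q_2},\qquad K=K_0(\phi).
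\]

The base scheme of the quadrics $w_\ell$ in $\PP^4$ consists of the $16$ rational points with
$t=1$. At each of them, the $w_\ell$ for $\ell$ in a basis of $D$ are local coordinates. Blowing
up these points gives a morphism onto $\PP^3$ under which every exceptional divisor is dominant.
Its generic fiber is the regular projective curve over $K_0$ with function field $L_0$. So every
place of $L_0/K_0$ is given by a hypersurface in $\PP^4$ or by one of these $16$ divisors.

Define commuting linear involutions of $V$ by
\[
 s_1\colon h_i\mapsto h_i+y\quad(1\leq i\leq4),\qquad s_2\colon z\mapsto z+t,
\]
the other coordinates being fixed. They act on $Y$ and fix $K$ pointwise. With $a=q_1+q_2$ and
$a'=q_1+q_3$ we have
\begin{equation}\label{eq:mobius}
 \phi=\frac{a\,(q_1+a')}{a'\,(q_1+a)}.
\end{equation}
Hence $L_0(\phi)=L_0(q_1/t^2)$, which is the fixed field of $s_1$ in $L=L_0(h_1/t)$. In particular
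$L/K$ is a function field in one variable.

The field $K$ is stable under permutations of the $h_i$. Indeed, the fractional linear map
$T\mapsto a(T+q_3)/a'(T+q_2)$ sends $q_1,q_2,q_3,q_4,0$ to $1,\infty,0,\phi_0,\phi$, where
\[
 \phi_0=\frac{(q_1+q_2)(q_3+q_4)}{(q_1+q_3)(q_2+q_4)}
       =\frac{w_{h_{12}}w_{h_{12}+y}}{w_{h_{13}}w_{h_{13}+y}}\in K_0.
\]
So $K$ contains all cross-ratios of these five points. The fields $K_0$ and $L_0$ are also stable,
since $t$ and $o$ are fixed.

A prime divisor of $Y$ is \emph{horizontal} if its valuation is trivial on $K$, and
\emph{vertical} otherwise.

\begin{definition}
The \emph{special} divisors of $Y$ are
\begin{enumerate}
\item the $H_\ell$ with $\ell(o)=0$ and $\ell\neq t$;
\item the $H_{h_i}$ and $H_{h_i+y}$;
\item the $E_v$ with $t(v)=0$ and $v\neq o$;
\item the $E_v$ with $y(v)=0$ and exactly three of the $h_i(v)$ equal to $1$.
\end{enumerate}
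\end{definition}

\begin{lemma}\label{lem:special}
The special divisors are vertical. The functions $\phi$ and $w_\ell/w_y$, $\ell\neq0$, have zeros
and poles only along special divisors.
\end{lemma}

\begin{proof}
A form of type (1) divides exactly one nonzero $w_\ell$. At a point of type (3), one nonzero
$w_\ell$ vanishes and another does not. The function $\phi$ vanishes along $H_{h_3}$ and
$H_{h_3+y}$, and along $E_v$ if $y(v)=0$ and $h(v)=(1,1,0,1)$. Permuting the $h_i$ gives the rest
of types (2) and (4).

All linear factors of $w_\ell$, $q_i$ and $q_i+q_j$ are of type (1) or (2). It remains to consider
the nonspecial $E_v$. The nonzero $w_\ell$ all have order $2$ at $o$, and order $1$ at points with
$t=1$. The orders of $(q_1+q_2,\ q_3;\ q_1+q_3,\ q_2)$ are $(2,0;2,0)$ at $o$ and $(1,1;1,1)$ where
$t=y=1$. Where $y=0$ and $h$ is one of the four unit vectors, they are $(0,2;0,2)$, $(0,2;2,0)$,
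$(2,0;0,2)$ and $(2,2;2,2)$. In every case $\phi$ has order $0$.
\end{proof}

\begin{lemma}\label{lem:places}
Every place of $L/K$ is given by a horizontal prime divisor of $Y$. The divisors $E_v$ with
$h(v)=(0,0,0,1)$ are horizontal.
\end{lemma}

\begin{proof}
Let $\nu$ be a place of $L/K$. If $\nu$ is trivial on $L_0$, it is a place of $L_0(h_1/t)$ over
$L_0$. It is then given by an irreducible form, or it is the place at infinity, which is $E_o$.

Otherwise $\nu$ restricts to a place $\nu_0$ of $L_0/K_0$. The residue field of $\nu_0$ is
algebraic over $K_0$, and $K$ embeds in the residue field of $\nu$. So $\nu$ restricts on
$L_0(\phi)$ to the Gauss extension of $\nu_0$. The extensions of the latter to $L$ are conjugate
under $s_1$, which acts on $Y$. It therefore suffices to find one prime divisor of $Y$ over
$\nu_0$ on which $\phi$ has residue transcendental over the residue field of $\nu_0$.

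Suppose that $\nu_0$ is given by a hypersurface in $\PP^4$. None of $a$, $a'$ and $a+a'$ vanishes
on it, since their linear factors give valuations that are nontrivial on $K_0$. By
\eqref{eq:mobius}, $\phi$ is a nonconstant function of $h_1$ on the cone over the hypersurface
with vertex $o$. This cone is the required divisor.

Suppose that $\nu_0$ is the order of vanishing at a rational point $\bar v$ with $t=1$. One of the
two lifts $v\in V$ of $\bar v$ has exactly one $h_i(v)$ equal to $1$. After permuting the $h_i$,
we may assume that $h(v)=(0,0,0,1)$. Local coordinates at $v$ are given by $h_1$ together with
local coordinates at $\bar v$, so $E_v$ lies over $\nu_0$. For $i\leq3$, the initial form of $q_i$
at $v$ is $h_i$ if $y(v)=1$ and $q_i$ if $y(v)=0$. In both cases \eqref{eq:mobius} shows that the
residue of $\phi$ is a nonconstant function of $h_1$. So $E_v$ is the required divisor. As the
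order at any such $\bar v$ is trivial on $K_0$, this also shows that $E_v$ is horizontal.
\end{proof}

By Lemma~\ref{lem:places}, discarding vertical components defines a homomorphism
\[
 \res\colon\Cl(Y)_\Q\to\Cl(L/K)_\Q
\]
to the divisor class group of the complete curve, on which the degree is defined.

\begin{lemma}\label{lem:big}
Let $N$ be a combination of all the special divisors with positive rational coefficients. If
$A\in\Cl(Y)_\Q$ and $\deg\res A>0$, then $A+kN$ is effective for large $k$.
\end{lemma}

\begin{proof}
By Riemann's inequality, a positive multiple of $A$ contains a divisor whose horizontal part is
effective. So it suffices to show that $kN-Z$ is effective for large $k$ when $Z$ is a vertical
prime divisor. This is clear if $Z$ is special. Otherwise, by Lemma~\ref{lem:special}, the ring
generated by $\phi$ and the $w_\ell/w_y$ lies in the local ring of $Z$. Its fraction field is $K$
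and $Z$ is vertical, so it contains a nonzero $f$ vanishing along $Z$. The poles of $f$ are
special, so $\dv f+kN-Z\geq0$ for large $k$.
\end{proof}

The next lemma will detect a class of infinite order.

\begin{lemma}\label{lem:inertia}
Let $f\in L^\times$, and suppose that every horizontal component of $\dv f$ is one of the $E_v$.
Then $f/s_1f$ is fixed by $s_2$.
\end{lemma}

\begin{proof}
Let $L'\subset L$ be the subfield of functions not involving $z$, so that $L=L'(T)$ with $T=z/t$.
Put $\eta=w_y/t^2$ and $K'=\F(w_{h_{12}}/w_y,\ w_{h_{13}}/w_y,\ \phi)\subset L'$. Then $K$ is
generated over $K'$ by $w_z/w_y=(T^2+T)/\eta$.

Consider the valuation of $E_o$ restricted to $L'$. It is trivial on $L'\cap L_0$, which maps
isomorphically to its residue field. So $\eta$ is a unit, and $s_1$ lies in the inertia group.
The residue of $\phi$ is $a/a'$. This is transcendental over $K_0$, because it has order $2$ at a
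rational point of $\PP^4$ with $t=h_{13}=1$ and $y=h_{12}=0$, and the order at that point is
trivial on $K_0$. Hence the valuation is trivial on $K'$.

Extend the valuation to an algebraic closure $\overline{L'}$, and extend $s_1$ to an element
$\tilde s_1$ of the inertia group. The algebraic closure $\overline{K'}$ is stable under
$\tilde s_1$ and embeds in the residue field, so $\tilde s_1$ fixes it pointwise.

Let $\gamma\in\overline{L'}$ be a zero or pole of $f$, regarded as a rational function of $T$. The
corresponding prime divisor of $Y$ is not exceptional, so it is vertical. This means that
$(\gamma^2+\gamma)/\eta$ is algebraic over $K'$. Thus $\gamma^2+\gamma$ is integral for the
valuation and is fixed by $\tilde s_1$. It follows that $\gamma$ is integral and that
$\tilde s_1\gamma$ is $\gamma$ or $\gamma+1$. The second is impossible, because $\tilde s_1$ acts
trivially on the residue field.

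So $f$ is the product of an element of $L'$ and a quotient of monic polynomials in $T$ that are
fixed by $s_1$. Therefore $f/s_1f$ lies in $L'$, which is fixed by $s_2$.
\end{proof}

\section{The cohomology of $B_\GG U(n)$ is not finitely generated}\label{sec:infinite}

We now choose $\pi$ so that $\mathcal S$ contains a divisor $N$ as in Lemma~\ref{lem:big}. Replace
the $h_i$ by the coordinates
\[
 g_i=h_i+z\quad(i\leq3),\qquad g_4=h_4+y+z,
\]
so that $t=g_1+g_2+g_3+g_4+y$. For $n\geq8$, define $\pi\colon\F^n\to V$ by
\begin{equation}\label{eq:pi}
 g_i=x_i\quad(i\leq4),\qquad y=x_7+x_8,\qquad z=x_5+x_6+x_8.
\end{equation}
The \emph{weight} of a linear form $\ell$ on $V$ is the number of variables in $\ell\pi$. Write
$\ell$ as a sum of $k$ of the $g_i$ and a form $\ell'\in\{0,y,z,y+z\}$. Its weight is then $k$,
$k+2$, $k+3$ or $k+3$, respectively. The divisor $H_\ell$ is special exactly when $k$ is even and
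$\ell\neq0,t$, or $k=1$ and $\ell'\in\{z,y+z\}$.

\begin{lemma}\label{lem:N}
There is a combination $N$ of all the special divisors, with positive rational coefficients,
whose Fourier coefficient at $\ell$ depends only on the weight of $\ell$.
\end{lemma}

\begin{proof}
Define $b_v$ by the following table, in which $i$ is the number of $g_j(v)$ equal to $1$.
\[
\begin{array}{l|ccccc}
 &i=0&1&2&3&4\\\hline
 y=0,\ z=0&0&0&4&6&0\\
 y=0,\ z=1&1&6&1&0&1\\
 y=1&0&1&0&4&0
\end{array}
\]
Then $b_v>0$ exactly when $E_v$ is special. We compute $S(\ell)=\sum_vb_v(-1)^{\ell(v)}$. The sum
of $(-1)^{g_1+\dots+g_k}$ over the vectors in $\F^4$ with $i$ ones is the coefficient of $X^i$ in
$(1-X)^k(1+X)^{4-k}$. Weighting these sums by the three rows gives, for $k=0,\dots,4$,
\begin{align*}
 r_1&=(48,-12,-8,12,0),\\
 r_2&=(32,12,0,-12,-16),\\
 r_3&=(20,-6,0,6,-20).
\end{align*}
Now $S$ is $r_1+r_2+2r_3$ for $\ell'=0$, it is $r_1+r_2-2r_3$ for $\ell'=y$, and it is $r_1-r_2$
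otherwise. In the resulting table of values, the subscripts are the weights, and the boxes mark
the nonzero forms for which $H_\ell$ is not special.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
 &k=0&1&2&3&4\\\hline
 \ell'=0&120_0&\boxed{-12_1}&-8_2&\boxed{12_3}&-56_4\\
 \ell'=y&40_2&\boxed{12_3}&-8_4&\boxed{-12_5}&\boxed{24_6}\\
 \ell'=z,\ y+z&16_3&-24_4&-8_5&\boxed{24_6}&16_7
\end{array}
\]
Put $S_1=S_5=-12$, $S_3=12$, $S_6=24$ and $S_2=S_4=S_7=-57$. For $\ell\neq0$ of weight $j$, let
$a_\ell=(S(\ell)-S_j)/32$. By the table, $a_\ell$ is positive if $H_\ell$ is special and is zero
otherwise. Take $N=\sum a_\ell H_\ell+\sum b_vE_v$. By \eqref{eq:fourier}, its Fourier coefficient
at a form $\ell\neq0$ of weight $j$ is $a_\ell/2-S(\ell)/64=-S_j/64$. The only form of weight $0$
is $0$.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\Gamma$ be a product of unitary groups of total rank $n\geq8$, for example $U(n)$, or let
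$\Gamma=T^n$ with $n\geq6$. If $B=B_\GG\Gamma$, then $H_\GG^{RO(\Pi B)}(B_+)$ is not a finitely
generated $\HH$-algebra.
\end{theorem}

\begin{proof}
Let $p_1,\dots,p_8\in V$ be the images under \eqref{eq:pi} of the first eight unit vectors, and
let $M=\sum_jE_{p_j}$. Its Fourier coefficient at a form of weight $j$ is $-(8-2j)/64$. If
$n\geq8$ and $\pi$ is given by \eqref{eq:pi}, then $\mathcal S$ contains $H$, $M$ and the divisor
$N$ of Lemma~\ref{lem:N}, because $W$ preserves weights. If $\Gamma=T^n$ with $n\geq6$, take any
surjection $\pi$. Then $\mathcal S$ is all of $\Cl(Y)_\Q$, so it again contains these classes.

Suppose that the cohomology is finitely generated. By Proposition~\ref{prop:cone}, the effective
classes in $\mathcal S$ map under $\res$ onto a finitely generated, hence closed, cone in
$\res\mathcal S$. Since $N\in\mathcal S$ and $\res N=0$, Lemma~\ref{lem:big} shows that this cone
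contains every element of $\res\mathcal S$ of positive degree. One such element is $\res H$,
because $H$ contains an effective divisor having a horizontal $E_v$ as a component. Being closed,
the cone also contains every element of $\res\mathcal S$ of degree $0$. But an effective class of
degree $0$ on a complete curve is zero. Hence $\res\mathcal S$ is spanned by $\res H$.

It follows that $\res M$ is fixed by $s_2$. So there are $k\geq1$ and $f\in L^\times$ such that
$\dv f$ and $k(1-s_2)M$ have the same horizontal part. By Lemma~\ref{lem:inertia}, the horizontal
part of $(1-s_1)(1-s_2)M$ is fixed by $s_2$. It is also negated by $s_2$, so it is zero.

However, $p_1,\dots,p_6$ have $y=0$, so they are fixed by $s_1$. In the coordinates $(h,y,z)$,
\[
 p_7=(0,0,0,1,1,0),\qquad p_8=(1,1,1,0,1,1)=s_1s_2p_7.
\]
Therefore
\[
 (1-s_1)(1-s_2)M=2\bigl(E_{p_7}-E_{s_1p_7}-E_{s_2p_7}+E_{s_1s_2p_7}\bigr).
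\]
These four divisors are distinct. The first is horizontal by Lemma~\ref{lem:places}, and so are
its images under $s_1$ and $s_2$, which fix $K$. This is a contradiction.
\end{proof}

\begin{remark}
For $n\geq8$, then, no finite list of characteristic classes generates all the
$RO(\Pi B)$-graded characteristic classes of complex $\GG$-vector bundles of rank $n$. By
Theorem~\ref{thm:presentation}, the failure occurs only once gradings outside $\Z\omega+RO(\GG)$
are admitted.
\end{remark}

\end{document}
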